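# CANONICAL HEIGHTS DETERMINE POLARIZED ABELIAN VARIETIES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $(A,\lambda)$ and $(B,\mu)$ be polarized abelian varieties over a number field $K$. Suppose that, for each finite extension $F/K$, every real number which is the canonical height of a point of $A(F)$ is also the canonical height of a point of $B(F)$. We prove that $\lambda$ is then the pullback of $\mu$ by a $K$-homomorphism $A\to B$. In particular, a polarized abelian variety is determined up to $K$-isomorphism by its Mordell–Weil lattices.

We show how to recover a polarized abelian variety from the heights of its rational points over finite extensions of the ground field. Inverse problems of this kind were raised by B. Mazur and K. Rubin, for Selmer ranks [6] and for the fields generated by algebraic points [7]. C.-H. Chiu [3] proved that the $p$-Selmer groups of an elliptic curve, over all finite extensions and for almost all $p$, determine its isogeny class. For the isomorphism class, the closest result we know is negative. J. Bell [1] constructed non-isomorphic abelian varieties over $\mathbb Q$ which have the same Mordell–Weil groups, Selmer groups, Tate–Shafarevich groups and regulators over every number field. We prove that the ambiguity disappears, in every dimension, if one records the lattice defined by a polarization instead of the regulator (Corollary 8). We have not seen this form of the question stated in print. We do not settle whether ranks alone determine the isogeny class; Corollary 9 is what our method gives in that direction.

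Write $\hat h_\lambda$ for the Néron–Tate height attached to a polarization $\lambda$.

**Theorem 1:** *Let $(A,\lambda)$ and $(B,\mu)$ be polarized abelian varieties over a number field $K$. Suppose that for every finite extension $F/K$ there is an inclusion of sets of real numbers*
$$\hat h_\lambda(A(F))\subset \hat h_\mu(B(F)).\tag{1}$$
*Then there exists $\psi\in\operatorname{Hom}_K(A,B)$ such that*
$$\psi^\vee\circ\mu\circ\psi=\lambda.\tag{2}$$

Conversely, (2) gives $\hat h_\mu\circ\psi=\hat h_\lambda$, and hence (1). The hypothesis (1) ignores multiplicities, and it assumes no compatibility with the group law, the Galois action, or change of $F$. This distinguishes it from the situation studied by S. Kawaguchi and J. Silverman [5], where two canonical heights agree as functions on the same variety.

The idea of the proof is to construct points $P$ on a curve $C\subset A$ such that every point of $B(K(P))$ of height comparable to that of $P$ is the image of $P$ under a morphism $C\to B$.

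Throughout, varieties, morphisms and line bundles are defined over $K$. We denote the absolute logarithmic Weil height by $h$. Absolute values extend the usual ones on $\mathbb Q$, and a place $v$ of a number field $E$ has weight $n_v=[E_v:\mathbb Q_v]/[E:\mathbb Q]$. Let $L$ and $M$ be the pullbacks of the Poincaré bundles by $(1,\lambda)$ and $(1,\mu)$. These bundles are symmetric and ample, and $\hat h_L=2\hat h_\lambda$, $\hat h_M=2\hat h_\mu$. Condition (2) says that $\psi^*M$ is numerically equivalent to $L$.

Call a rational number *admissible* if it equals $a/b$, where $a,b$ are positive integers, $b<a\le 2b$, and $ab$ is squarefree and prime to the discriminant of $K$. If $\theta^m=a/b$ is admissible, then $h(\theta)=(\log a)/m$. Eisenstein's criterion, applied to $\theta$ and to $1/\theta$, shows that $K(\theta)/K$ has degree $m$ and is totally ramified at every prime dividing $ab$.

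We start with two lemmas about these fields. The first is a variant of the determinant argument behind Silverman's inequality between heights and discriminants [10]. Radicals of this shape are the standard examples showing that this inequality is sharp (see [8]).

**Lemma 2:** *Let $\theta^m=a/b$ be admissible, and let $\omega_1,\dots,\omega_k\in K(\theta)$ be linearly independent over $K$. Then*
$$h(\omega_1:\dots:\omega_k)\ge \frac{k-1}{2m}\log (ab)-\frac12\log k.$$

*Proof:* Let $E$ be the Galois closure of $K(\theta)/K$. Choose $K$-embeddings $\sigma_1,\dots,\sigma_k$ of $K(\theta)$ in $E$ such that $\Delta=\det(\sigma_i\omega_j)\ne0$. For a place $w$ of $E$, put
$$H_w=\prod_i\max_j|\sigma_i\omega_j|_w.$$
Then $|\Delta|_w\le H_w$ for finite $w$, and $|\Delta|_w\le k^{k/2}H_w$ for infinite $w$ by Hadamard's inequality.

Suppose $w$ lies over a prime $\mathfrak p$ of $K$ whose residue characteristic $p$ divides $ab$. Let $\operatorname{ord}$ be the normalized valuation of the unique prime of $K(\theta)$ over $\mathfrak p$. Then $|\sigma_ix|_w=p^{-\operatorname{ord}(x)/m}$ for all $i$ and all $x\in K(\theta)$.

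The residue extension is trivial. So if two of the $\omega_j$ have the same order, we can raise the order of one of them by subtracting a $K$-multiple of the other. This operation preserves $\Delta$. It can be repeated only finitely often, because
$$0<|\Delta|_w\le p^{-\sum_j\operatorname{ord}(\omega_j)/m}.$$
At the end the orders are distinct integers, none smaller than the original minimum. With $H_w$ computed from the original $\omega_j$, it follows that
$$|\Delta|_w\le p^{-k(k-1)/(2m)}H_w.$$
The product formula for $\Delta$ now gives
$$0\le k\,h(\omega_1:\dots:\omega_k)+\frac k2\log k-\frac{k(k-1)}{2m}\log(ab).\qquad\square$$

**Lemma 3:** *Let $\theta^m$ be admissible and $h(\theta)\ge2$. Then every $x\in K(\theta)$ is the value at $\theta$ of a rational function over $K$ of degree at most $2h(x)/h(\theta)$.*

*Proof:* Let $e$ be the least integer such that $x=u(\theta)/v(\theta)$ for polynomials $u,v$ over $K$ of degree at most $e$. Then $e<m$, and we may assume $e\ge1$. No non-zero polynomial of degree less than $m$ vanishes at $\theta$. So, by the minimality of $e$, the $2e$ elements
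$$1,\theta,\dots,\theta^{e-1},\quad x,x\theta,\dots,x\theta^{e-1}$$
are linearly independent over $K$. In particular $2e\le m$.

The projective point with these coordinates has height $(e-1)h(\theta)+h(x)$. Since $\log(ab)\ge 2m\,h(\theta)-\log2$, Lemma 2 gives
$$(e-1)h(\theta)+h(x)\ge(2e-1)h(\theta)-\tfrac12\log(4e).$$
As $\frac12\log(4e)\le e$, we conclude that $h(x)\ge e(h(\theta)-1)\ge e\,h(\theta)/2$. $\square$

We now transfer this to curves. Let $C$ be a smooth projective geometrically connected curve, and let $z\in K(C)$ be a non-constant function, of degree $s$. Call $P\in C(\bar K)$ an *$m$-point* if $z(P)^m$ is admissible and $h(z(P))\ge2$. For each $m$ there are $m$-points of arbitrarily large height, since one may take $a$ and $b$ to be large primes. By the degree of a morphism $\phi\colon C\to\mathbb P^r$ we mean $\deg\phi^*\mathcal O(1)$.

**Proposition 4:** *Let $Y$ be a closed subscheme of $C\times\mathbb P^r$. There is a constant $\gamma\ge1$, depending only on $C$, $z$ and $Y$, such that the following hold whenever $c\ge1$, $m>\gamma c$, and $P$ is an $m$-point:*

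*(a) $[K(P):K]=ms$.*

*(b) If $(P,Q)\in Y(K(P))$ and $h(Q)\le c\,h(z(P))$, then $Q=\phi(P)$ for a morphism $\phi\colon C\to\mathbb P^r$ of degree at most $\gamma c$ whose graph lies in $Y$.*

*Proof:* Fix a generator $\eta$ of $K(C)/K(z)$ which is integral over $K[z]$, and let $G(z,W)\in K[z][W]$ be its monic minimal polynomial. The implied constants below depend only on $C,z,\eta,Y$, and $\gamma$ is taken large in terms of them.

Put $\theta=z(P)$. The degree of $P$ over $K$ is at least $m$. Therefore a function in $K(C)$ of degree less than $m$ which vanishes at $P$ is zero.

The roots of $G(\theta,W)$ have height $O(h(\theta))$. Suppose that $G(\theta,W)$ is a product of two monic polynomials of positive degree over $K(\theta)$. Their coefficients have height $O(h(\theta))$, so by Lemma 3 they are values at $\theta$ of rational functions of degree $O(1)$. These functions define monic polynomials $G_1,G_2\in K(z)[W]$. The coefficients of $G-G_1G_2$ have degree $O(1)$ and vanish at $P$. Hence $G=G_1G_2$, which is impossible.

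Thus $\eta(P)$ has degree $s$ over $K(\theta)$. Since $[K(P):K(\theta)]\le s$, this proves (a) and shows that $K(P)=K(\theta,\eta(P))$.

Next let $x\in K(P)$ satisfy $h(x)\le c\,h(\theta)$, and write
$$x=\sum_{i=0}^{s-1}x_i\,\eta(P)^i,\qquad x_i\in K(\theta).$$
Cramer's rule, applied to the $s$ conjugates of this equation over $K(\theta)$, gives $h(x_i)=O(c\,h(\theta))$. By Lemma 3, therefore, $x=R(P)$ for some $R\in K(C)$ of degree $O(c)$.

After permuting coordinates, we may scale $Q$ so that its first coordinate is $1$. The others then have height at most $h(Q)$. So $Q=\phi(P)$, where $\phi=(1:R_1:\dots:R_r)$ and the $R_i$ are regular at $P$ and of degree $O(c)$. The morphism $\phi$ also has degree $O(c)$.

Over a fixed affine open subset of $C$, the scheme $Y$ is defined by finitely many forms with regular coefficients. This subset contains $P$ because $m$ is large. Substituting $(1,R_1,\dots,R_r)$ in the forms gives functions of degree $O(c)$ which vanish at $P$. They are therefore zero, and the graph of $\phi$ lies in $Y$. $\square$

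The range $c<m/\gamma$ is best possible up to the constant. Take $K=\mathbb Q$ and $C=\mathbb P^1$, and let $Y$ be given by $zX_0^2=X_1^2+\dots+X_4^2$. There is no section, because the fiber over $-1$ has no real point. But if $m$ is odd and $ab=a_1^2+\dots+a_4^2$ with $a_i\in\mathbb Z$, the fiber over $\theta$ contains the point $(b\theta^{(m-1)/2}:a_1:\dots:a_4)$, whose height is at most $2m\,h(\theta)$.

To apply Proposition 4, we need curves with no unexpected maps to $B$. They are supplied by a standard combination of monodromy and Hilbert irreducibility.

**Lemma 5:** *Let $X$ and $B$ be abelian varieties, with $g=\dim X\ge1$, and let $H$ be a very ample line bundle on $X$. There is a smooth geometrically connected curve $C\subset X$, cut out by $g-1$ members of $|H|$, such that every morphism $C\to B$ is uniquely of the form $\psi|_C+y$ with $\psi\in\operatorname{Hom}_K(X,B)$ and $y\in B(K)$.*

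*Proof:* If $g=1$, take $C=X$. Otherwise, let $U\subset|H|^{g-1}$ be the dense open set of tuples $(D_1,\dots,D_{g-1})$ for which each $D_1\cap\dots\cap D_i$ is smooth of codimension $i$. Let $\mathcal C\subset X\times|H|^{g-1}$ be the incidence variety, and $C_u$ its fiber over $u\in U$. Fix an embedding $\bar K\subset\mathbb C$.

By the Lefschetz hyperplane theorem, $C_u$ is geometrically connected and $H_1(C_u,\mathbb Z)\to H_1(X,\mathbb Z)$ is onto. Hence the induced homomorphism $q\colon\operatorname{Jac}(C_u)\to X$ is surjective with connected kernel.

The variety $\mathcal C$ is a bundle over $X$ whose fibers are products of projective spaces. So it is smooth and projective, and $H^1(\mathcal C,\mathbb Q)=H^1(X,\mathbb Q)$. By Deligne's global invariant cycle theorem ([4] 4.1.1), every monodromy invariant class in $H^1(C_u,\mathbb Q)$ comes from $\mathcal C$, and hence from $X$. Fix a prime $\ell$. By comparison, the same holds for classes in étale cohomology with $\mathbb Q_\ell$-coefficients which are invariant under $\pi_1(U_{\bar K})$.

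Let $\pi_1(U)$ act on the first $\ell$-adic cohomology of a geometric fiber of $\mathcal C$, and, through $\operatorname{Gal}(\bar K/K)$, on $H^1(B_{\bar K},\mathbb Q_\ell)$. The image $\Gamma$ of the sum of these representations is a compact $\ell$-adic Lie group, so its Frattini subgroup is open. Since $U$ is rational, Hilbert's irreducibility theorem provides $u\in U(K)$ for which $\operatorname{Gal}(\bar K/K)\to\pi_1(U)\to\Gamma$ is onto ([9] §10.6). Put $C=C_u$.

Let $\phi\colon C\to B$ be a morphism. The map
$$\phi^*\colon H^1(B_{\bar K},\mathbb Q_\ell)\to H^1(C_{\bar K},\mathbb Q_\ell)$$
is Galois equivariant, hence $\Gamma$-equivariant. As $\pi_1(U_{\bar K})$ acts trivially on its source, its image comes from $X$. It follows that $\phi_*\colon\operatorname{Jac}(C)\to B$ kills the Tate module of $\ker q$, and so kills $\ker q$. Thus $\phi_*=\psi\circ q$ for a unique $\psi$. The morphism $\phi-\psi|_C$ induces zero on the Jacobian, so it is constant. $\square$

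Translations by $B(K)$ could produce accidental equalities of heights. To exclude these, we need a height formula whose error term tends to zero.

**Lemma 6:** *Let $f\colon C\to\mathbb P^1$ be a finite morphism which is étale over $1$. Let $\phi\colon C\to X$ be a morphism to an abelian variety, $D$ a symmetric ample line bundle on $X$, and $\delta=\deg\phi^*D$. There are a positive integer $N_0$ and a real number $\kappa$ such that, for each fixed positive multiple $N$ of $N_0$,*
$$\sum_{\substack{P\in C(\bar K)\\ f(P)=1+N/n}}\hat h_D(\phi(P))=\delta\log n+\kappa+O(1/n)$$
*as $n\to\infty$ through integers prime to $N$.*

*Proof:* Fix an isomorphism $[2]^*D\cong D^{\otimes4}$. For each place $v$ of $K$, let $\|\cdot\|_v$ be the canonical metric on $D$, for which this isomorphism is an isometry. These metrics compute $\hat h_D$. They are smooth at infinite places, and at almost all finite places they come from a model of $(X,D)$ ([2] §9.5).

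We first check that, for $v$ finite and $K'/K_v$ finite, the norm of a local generator of $D$ is locally constant on $X(K')$. This is true for a metric $\|\cdot\|'$ coming from a model. Put $\alpha=\log(\|\cdot\|_v/\|\cdot\|')$, a bounded function. The function $\alpha_0(x)=\alpha(2x)-4\alpha(x)$ compares two model metrics, so it is locally constant. By compactness, it is invariant under an open subgroup of $X(K')$. The same is then true of
$$\alpha(x)=-\sum_{j\ge0}4^{-j-1}\alpha_0(2^jx),$$
which proves the claim.

Let $\mathcal N$ be the norm of $\phi^*D$ under $f$. It has degree $\delta$, so we may fix an isomorphism $\mathcal N\cong\mathcal O(\delta)$. Let $\xi$ be the standard section trivializing it over $\mathbb A^1$. If $t\in K$ is not a branch value, the geometric fiber of $\mathcal N$ at $t$ is $\bigotimes_{f(P)=t}D_{\phi(P)}$. We give it the tensor product norms, so that
$$\sum_{f(P)=t}\hat h_D(\phi(P))=-\sum_vn_v\log\|\xi(t)\|_v.\tag{3}$$

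Choose a finite set $S$ of rational primes outside which the canonical metrics come from the model, $\phi$ extends to the models, $f$ extends to a finite flat morphism, and the isomorphism $\mathcal N\cong\mathcal O(\delta)$ extends. The norm of a line bundle commutes with base change. So for finite $v$ not over $S$,
$$\|\xi(t)\|_v=\max(1,|t|_v)^{-\delta}.$$

Now let $v$ be infinite or over $S$. For $t\in K_v$ near $1$, the inverse function theorem shows that the points of $f^{-1}(t)$ depend analytically on $t$ and are defined over a fixed finite extension of $K_v$. Hence, near $t=1$, the function $\log\|\xi(t)\|_v$ is smooth if $v$ is infinite and constant if $v$ is finite.

Let $N_0$ be a sufficiently high power of $\prod_{p\in S}p$, and put $t=1+N/n$ in (3). The places over $S$ contribute a constant. The infinite places contribute a constant plus $O(1/n)$. The remaining places contribute $\delta\log n$, since the denominator of $t$ is $n$, which is prime to $S$. $\square$

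The last lemma expresses the failure of (2) in terms of degrees on a single curve. Recall that if $g=\dim A\ge 1$ and $H$ is ample on $A$, then $\psi\mapsto(\psi^*M\cdot H^{g-1})$ is a positive definite quadratic form on the lattice $\operatorname{Hom}_K(A,B)$.

**Lemma 7:** *If no $\psi$ satisfies (2), there is a very ample line bundle $H$ on $A$ such that*
$$(\psi^*M\cdot H^{g-1})\ne(L\cdot H^{g-1})\quad\text{for all }\psi\in\operatorname{Hom}_K(A,B).$$

*Proof:* Let $V$ be the real span of the numerical classes of line bundles on $A$ defined over $K$. Let $\Omega\subset V$ be the open neighborhood of $L$ consisting of the classes $H$ for which $H-\frac12L$ and $2L-H$ are ample. Suppose $(\psi^*M\cdot H^{g-1})=(L\cdot H^{g-1})$ for some $H\in\Omega$. Since $\psi^*M$ is nef,
$$(\psi^*M\cdot L^{g-1})\le2^{g-1}(\psi^*M\cdot H^{g-1})=2^{g-1}(L\cdot H^{g-1})\le4^{g-1}(L^g).$$
Only finitely many $\psi$ satisfy this bound.

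For each of them, the class $Z=\psi^*M-L$ is non-zero by hypothesis. We claim that the homogeneous polynomial $H\mapsto(Z\cdot H^{g-1})$ on $V$ is not identically zero. This is clear if $g=1$. If $g\ge2$, its vanishing would give $(Z\cdot L^{g-1})=(Z^2\cdot L^{g-2})=0$, and then $Z=0$ by the Hodge index theorem.

Choose a rational point of $\Omega$ at which none of these finitely many polynomials vanishes. A suitable positive multiple of it is the required $H$. $\square$

*Proof of Theorem 1:* We may assume $A\ne0$. Suppose that (1) holds and that no $\psi$ satisfies (2). Choose $H$ by Lemma 7, and then $C\subset A$ by Lemma 5. Put
$$\delta=\deg L|_C,\qquad\delta_\psi=\deg(\psi^*M)|_C.$$
Then $\delta_\psi\ne\delta$ for all $\psi\in\operatorname{Hom}_K(A,B)$.

Choose a non-constant $z\in K(C)$, of degree $s$. After multiplying it by a suitable rational number, we may assume that no branch value of $z$ is a root of unity. Embed $B$ in $\mathbb P^r$ by $M^{\otimes3}$, so that $h=3\hat h_M+O(1)$ on $B(\bar K)$. Since $z^*\mathcal O(1)$ is ample, $\hat h_L(P)=O(h(z(P))+1)$ on $C(\bar K)$. Hence there is a constant $c\ge1$ such that, for $P\in C(\bar K)$ and $Q\in B(\bar K)$,
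$$h(z(P))\ge2\ \text{ and }\ \hat h_M(Q)=\hat h_L(P)\quad\Longrightarrow\quad h(Q)\le c\,h(z(P)).\tag{4}$$

Let $\gamma$ be the constant of Proposition 4 for $Y=C\times B$. We make the following choices, in order:

(i) Fix $m>\gamma c$, and put $f=z^m$ and $d=ms$. Then $f$ has degree $d$ and is étale over $1$.

(ii) Let $\Psi$ be the finite set of $\psi\in\operatorname{Hom}_K(A,B)$ with $3\delta_\psi\le\gamma c$.

(iii) Fix a positive even integer $N$ which is divisible by the discriminant of $K$, by the integer $N_0$ of Lemma 6 for $(C\subset A,L)$, and by the integers $N_0$ for $(\psi|_C,M)$ with $\psi\in\Psi$.

From now on, implied constants may depend on all these choices.

For $T$ large, let $I_T$ be the set of integers $n\in[T,2T]$ such that $n\equiv1\pmod N$ and both $n$ and $n+N$ are squarefree. No prime factor of $N$ divides $n(n+N)$. Each other prime $p\le\sqrt{2T+N}$ is odd and excludes at most $2T/(Np^2)+2$ members of the progression. Since $\sum_{p\ge3}p^{-2}<1/4$, we have
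$$|I_T|\ge\frac T{2N}-O(\sqrt T).\tag{5}$$

For $n\in I_T$, the number $(n+N)/n$ is admissible. Choose $P_n\in C(\bar K)$ with $f(P_n)=(n+N)/n$. For $T$ large, this is an $m$-point. By Proposition 4(a), its $d$ conjugates over $K$ make up the whole fiber of $f$. The fibers of $f$ are linearly equivalent, so the sum in $A$ of these conjugates is a point $P_*\in A(K)$ independent of $n$.

By (1), there is a point $Q_n\in B(K(P_n))$ with $\hat h_M(Q_n)=\hat h_L(P_n)$. By (4), Proposition 4(b) and Lemma 5, we can write
$$Q_n=\psi(P_n)+y,\qquad\psi\in\Psi,\quad y\in B(K),\tag{6}$$
where $\psi$ and $y$ depend on $n$. The heights of $Q_n$ and $\psi(P_n)$ are $O(\log T)$, and hence so is the height of $y$. By the Mordell–Weil theorem, only $O((\log T)^{\rho/2})$ pairs $(\psi,y)$ occur for $n\in I_T$, where $\rho$ is the rank of $B(K)$.

We claim that each pair occurs for only $O(1)$ values of $n$. Let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle x,x\rangle=\hat h_M(x)$. It is Galois invariant, so $d\langle\psi(P_n),y\rangle=\langle\psi(P_*),y\rangle$. Taking heights in (6), we obtain
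$$d\,\hat h_L(P_n)-d\,\hat h_M(\psi(P_n))=2\langle\psi(P_*),y\rangle+d\,\hat h_M(y).$$
The right side depends only on $(\psi,y)$. By Lemma 6, the left side equals
$$(\delta-\delta_\psi)\log n+\kappa_\psi+O(1/T)$$
for a constant $\kappa_\psi$. Since $\delta\ne\delta_\psi$, two integers $n,n'\in I_T$ giving the same pair satisfy $\log n-\log n'=O(1/T)$. Thus $n-n'=O(1)$, as claimed.

It follows that $|I_T|=O((\log T)^{\rho/2})$, which contradicts (5). $\square$

The *Mordell–Weil lattice* of $(A,\lambda)$ over $F$ is the group $A(F)/A(F)_{\rm tors}$ with the quadratic form $\hat h_\lambda$.

**Corollary 8:** *For polarized abelian varieties $(A,\lambda)$ and $(B,\mu)$ over a number field $K$, the following are equivalent:*

*(a) They are isomorphic over $K$.*

*(b) Their Mordell–Weil lattices over $F$ are isometric for every finite extension $F/K$.*

*(c) $\hat h_\lambda(A(F))=\hat h_\mu(B(F))$ for every finite extension $F/K$.*

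*Proof:* Only the implication from (c) to (a) needs an argument. Theorem 1 gives $\psi\colon A\to B$ and $\psi'\colon B\to A$ with numerical equivalences $\psi^*M\equiv L$ and $\psi'^*L\equiv M$. Since $L$ and $M$ are ample, both homomorphisms have finite kernel, so both are isogenies. From $(\psi'\psi)^*L\equiv L$ we get $\deg(\psi'\psi)\,(L^g)=(L^g)$. Hence $\psi$ has degree $1$. $\square$

In particular, an elliptic curve is determined up to $K$-isomorphism by the sets of canonical heights of its points over the finite extensions of $K$.

If heights may be distorted, we recover the isogeny class instead. Let $r_A(F,x)$ be the rank of the subgroup of $A(F)$ generated by the points with $\hat h_\lambda\le x$, and define $r_B(F,x)$ in the same way. The following is a corollary of Proposition 4 and Lemma 5.

**Corollary 9:** *The variety $A$ is $K$-isogenous to an abelian subvariety of $B$ if and only if there is a function $\beta(d)\ge1$, with $\beta(d)=o(d)$ as $d\to\infty$, such that*
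$$r_A(F,x)\le r_B\bigl(F,\beta([F:K])\,x\bigr)\tag{7}$$
*for all finite extensions $F/K$ and all $x\ge1$.*

*Proof:* If $\psi\colon A\to B$ has finite kernel, then $\hat h_\mu\circ\psi\le\beta\,\hat h_\lambda$ for some constant $\beta\ge1$, and (7) follows.

Conversely, assume (7). Let $X$ be any non-zero abelian variety, and choose $C\subset X$ by Lemma 5, with target $A\times B$. Then
$$\operatorname{Mor}_K(C,A)=\operatorname{Hom}_K(X,A)\oplus A(K),$$
and likewise for $B$. Fix a non-constant $z\in K(C)$, of degree $s$. Let $\psi_i$ be a basis of $\operatorname{Hom}_K(X,A)$, and let $y_j\in A(K)$ be a basis modulo torsion. There is a constant $c_0\ge1$, independent of $m$, such that for every $m$-point $P$ the points $\psi_i(P)$ and $y_j$ have height at most $x=c_0h(z(P))$.

Embed $B$ in projective space as before. A point $Q$ with $\hat h_\mu(Q)\le\beta(ms)x$ satisfies $h(Q)\le c_1\beta(ms)h(z(P))$, with $c_1\ge1$ independent of $m$. Let $\gamma$ be the constant of Proposition 4 for $C\times B$. Since $\beta(d)=o(d)$, we can fix $m>\gamma c_1\beta(ms)$. For an $m$-point $P$, the field $F=K(P)$ then has degree $ms$ over $K$, and every such $Q$ in $B(F)$ is the value at $P$ of a morphism $C\to B$. Therefore
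$$r_B(F,\beta(ms)x)\le\operatorname{rank}\operatorname{Mor}_K(C,B).$$

Now let $P$ run through $m$-points with $h(z(P))\to\infty$, and let $\langle\ ,\ \rangle$ be the pairing attached to $\hat h_L$. For each $\psi\in\operatorname{Hom}_K(X,A)$, the ratio $\hat h_L(\psi(P))/h(z(P))$ tends to $\deg(\psi^*L)|_C/s$. So, as in the method of Dem'janenko and Manin ([9] §5.2), the matrix $\langle\psi_i(P),\psi_{i'}(P)\rangle/h(z(P))$ tends to a positive definite matrix.

The numbers $\langle\psi_i(P),y_j\rangle$ do not depend on $P$, because the sum of the conjugates of $P$ does not. The matrix $\langle y_j,y_{j'}\rangle$ is fixed and positive definite. Thus the Gram matrix of all the $\psi_i(P)$ and $y_j$ is eventually non-singular, and then $r_A(F,x)\ge\operatorname{rank}\operatorname{Mor}_K(C,A)$. By (7),
$$\operatorname{rank}\operatorname{Hom}_K(X,A)+\operatorname{rank}A(K)\le\operatorname{rank}\operatorname{Hom}_K(X,B)+\operatorname{rank}B(K).$$

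Apply this to $X=X_0^k$, with $X_0$ simple over $K$. Dividing by $k$ and letting $k\to\infty$ gives
$$\operatorname{rank}\operatorname{Hom}_K(X_0,A)\le\operatorname{rank}\operatorname{Hom}_K(X_0,B).$$
So every simple isogeny factor occurs in $B$ at least as often as in $A$, and the result follows from Poincaré's reducibility theorem. $\square$

**REFERENCES**

[1] Bell, J.: Non-isomorphic abelian varieties with the same arithmetic, arXiv:2502.02254, 2025.

[2] Bombieri, E.; Gubler, W.: *Heights in Diophantine geometry*, New Mathematical Monographs, 4. Cambridge University Press, Cambridge, 2006.

[3] Chiu, C.-H.: Strong Selmer companion elliptic curves. *J. Number Theory* **217** (2020), 376–421.

[4] Deligne, P.: Théorie de Hodge, II. *Publ. Math. IHÉS* **40** (1971), 5–57.

[5] Kawaguchi, S.; Silverman, J. H.: Dynamics of projective morphisms having identical canonical heights. *Proc. London Math. Soc.* **95** (2007), 519–544.

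[6] Mazur, B.; Rubin, K.: Selmer companion curves. *Trans. Amer. Math. Soc.* **367** (2015), 401–421.

[7] Mazur, B.; Rubin, K.: Diophantine stability, with an appendix by M. Larsen. *Amer. J. Math.* **140** (2018), 571–616.

[8] Ruppert, W. M.: Small generators of number fields. *Manuscripta Math.* **96** (1998), 17–22.

[9] Serre, J-P.: *Lectures on the Mordell–Weil theorem*, Aspects of Mathematics, E15. Vieweg, Braunschweig, 1989.

[10] Silverman, J. H.: Lower bounds for height functions. *Duke Math. J.* **51** (1984), 395–403.
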